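\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\mb}{\overline m}
\newcommand{\xb}{\overline x}
\newcommand{\Xb}{\overline X}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Adaptation in temporally changing, non-quadratic\\ fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distribution of $n$ traits in an asexual population subject to mutation and to time-dependent selection. Roques, Patout, Bonnefon and Martin solved this model explicitly for an isotropic quadratic fitness function whose optimum moves along a line, and left open the case of other landscapes. We treat every fitness function with curvature at least $a>0$ and $L$-Lipschitz Hessian, with any continuous dependence on time. The fundamental solution is given by the action of an optimal lineage, up to a factor whose logarithmic gradient is at most $nL/(6a)$. This holds at all times, for all phenotypes and for all values of the mutation parameter. The constant is optimal in dimension one, and the case $L=0$ gives back the known exact formulas.

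We deduce expansions of the mean fitness and of the moments to any order, with constants that depend neither on time nor on the motion of the landscape. For symmetric concave landscapes we also prove sharp bounds on the cumulated lag load. The lower bound does not require the diffusion approximation.
\end{abstract}

\section{Introduction and main assumptions}

Whether a microbial population survives a treatment is often settled in the first stages of adaptation, well before a stationary regime sets in. Predicting the outcome calls for a description of the whole trajectory of the mean fitness, under a selection that may vary arbitrarily. A standard model for the distribution $q(t,\cdot)$ of $n$ traits in a large asexual population is
\begin{equation}\label{eq:main}
\partial_t q=\frac{\mu^2}{2}\Delta q+q\,\big(m(t,x)-\mb(t)\big),\qquad \mb(t)=\int_{\R^n}m(t,x)\,q(t,x)\,dx,
\end{equation}
for $t>0$ and $x\in\R^n$. Here $\mu>0$ is the mutation parameter and $m\le0$ is the relative fitness.

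Roques, Patout, Bonnefon and Martin \cite{RPBM} took $m(t,x)=-|x-\Oc(t)|^2/2$, with an optimum $\Oc(t)$ moving continuously along a line. Their main result (theorem~2.6) is an explicit formula for a cumulant generating function of the solution. For an initially clonal population at the origin, it gives
\begin{equation}\label{eq:old}
\mb(t)=-\frac{\mu n}{2}\tanh(\mu t)-\frac12|H(t)-\Oc(t)|^2,\qquad H(t)=\mu\int_0^t\Oc(s)\,\frac{\sinh(\mu s)}{\cosh(\mu t)}\,ds.
\end{equation}
The quadratic form of $m$ is what closes the equation for the generating function. The Discussion of \cite{RPBM} asks for an extension to more general landscapes and to anisotropic mutations.

In this paper we write $W:=-m\ge0$. We assume that $W$, $\nabla W$ and $D^2W$ are continuous on $\R_+\times\R^n$ and that, for some $a>0$ and $L\ge0$,
\begin{equation}\tag{H}\label{H}
D^2W(t,x)\ge a\,I,\qquad |D^2W(t,x)-D^2W(t,x')|\le L\,|x-x'|\qquad\hbox{for all }t,x,x'.
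\end{equation}
Derivatives are taken in $x$, and $|\cdot|$ is the Euclidean norm or the associated operator norm. The optimum may follow any continuous curve, at any speed, and the landscape may be skewed and may change shape. A mutation term $\frac{\mu^2}{2}\tr(A\,D^2q)$ with $A$ positive definite is also covered, as a linear change of variables reduces it to \eqref{eq:main} and preserves the form of \eqref{H}.

Earlier results fall into two groups. The first consists of exact solutions for quadratic landscapes, in fixed \cite{AC,HLMR} or changing \cite{Lav,PW,RPBM} environments. In particular, Pathiraja and Wacker \cite{PW} solve general quadratic models with Gaussian initial data, using the Riccati equations of linear filtering. The second group allows other landscapes and is asymptotic. Large-time behavior with small mutations is described in \cite{FM18,FM21} for periodic and for shifting periodic environments, and in \cite{Gar} for a constant speed and general mutation kernels. The works closest to ours belong to the Hamilton--Jacobi approach for concave growth rates \cite{LMP}. Under assumptions similar to \eqref{H}, and with concave initial data, Mirrahimi and Roquejoffre \cite{MR} solve the limiting equation by means of optimal trajectories. Guinet, Mirrahimi and Roquejoffre \cite{GMR} derive asymptotic expansions of the solution and of its moments, in a model with a nonlinear competition term that we do not consider.

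To our knowledge, no previous result describes the solution for non-quadratic landscapes uniformly in time and in the environment. We obtain: (i) a formula for the whole distribution, from $t=0$ onwards, whose error has an explicit and optimal bound, requires no smallness of $\mu$, and vanishes for quadratic landscapes; (ii) expansions of the mean fitness to any order; (iii) bounds on the lag load for nonsmooth landscapes and for the integro-differential model.

Our tools are classical. Expanding around a path of least action is the usual semiclassical method, and such paths are interpreted as ancestral lineages in \cite{FGP}. We control the fluctuations by an inequality of Brascamp and Lieb \cite{BL}. The idea of combining convexity with a maximum principle, to get estimates that do not depend on the size of the system, goes back to Sj\"ostrand and Helffer--Sj\"ostrand \cite{HS,Sj}; here the size is the length of the time interval. The higher-order terms come from Gaussian integration by parts, as in constructive field theory \cite{GJ}.

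Section~\ref{sec:main} contains the main results and some examples. Section~\ref{sec:ide} deals with the lag load and the integro-differential model. It is followed by a discussion, and the proofs are gathered in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Solution of the Cauchy problem and optimal lineages}

Let $q_0$ be a probability measure with a finite third moment; Dirac masses are allowed. For $t>0$, the fundamental solution of $\partial_tv=\frac{\mu^2}2\Delta v-Wv$ is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
P(t,y,x)=\frac{e^{-|x-y|^2/(2\mu^2t)}}{(2\pi\mu^2t)^{n/2}}\ \E\Big[e^{-\int_0^tW(s,X_s)\,ds}\Big],
\end{equation}
where $X$ is the Brownian bridge from $y$ to $x$ with variance parameter $\mu^2$. By the solution of \eqref{eq:main} we mean
\[
q(t,x)=\frac1{\rho(t)}\int P(t,y,x)\,q_0(dy),\qquad \rho(t)=\iint P(t,y,x)\,dx\,q_0(dy)=e^{\int_0^t\mb(s)\,ds}.
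\]
In the setting of \cite{RPBM}, this is the classical solution constructed there. We also define the generating function
\[
Z(t,y,z)=\int_{\R^n}P(t,y,x)\,e^{z\cdot x}\,dx,\qquad z\in\R^n.
\]
To a path $\xi\in H^1(0,t;\R^n)$ we associate the action
\[
I_t(\xi)=\int_0^t\Big(\frac{|\xi'(s)|^2}{2\mu^2}+W(s,\xi(s))\Big)\,ds,
\]
and we set
\[
S(t,y,x)=\min_{\xi(0)=y,\ \xi(t)=x}I_t(\xi),\qquad S_*(t,y,z)=\min_{\xi(0)=y}\big(I_t(\xi)-z\cdot\xi(t)\big).
\]
By coercivity and strict convexity, each problem has a unique minimizer, which we call the \emph{optimal lineage}. It is the unique solution of
\begin{equation}\label{eq:EL}
\xi''=\mu^2\,\nabla W(s,\xi),\qquad \xi(0)=y,\qquad
\begin{cases}\xi(t)=x&\hbox{for $S$, case (D)},\\ \xi'(t)=\mu^2z&\hbox{for $S_*$, case (N)}.\end{cases}
\end{equation}
Thus $S$ and $S_*$ are computed from an ordinary differential equation. Throughout the paper,
\[
\kappa:=\mu\sqrt a,\qquad \tau:=\kappa t.
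\]

\subsection{General formulas for the phenotype distribution}

Our main theorem is the following.

\begin{theorem}\label{th:main}
Assume \eqref{H}. For all $\mu>0$, $t>0$ and $x,y,z\in\R^n$,
\[
P(t,y,x)=e^{-S(t,y,x)+\eps(t,y,x)},\qquad Z(t,y,z)=e^{-S_*(t,y,z)+\eps_*(t,y,z)},
\]
where
\begin{equation}\label{eq:b1}
|\nabla_x\eps|,\ |\nabla_y\eps|\le\frac{nL}{6a}\,\tanh^2\frac\tau2
\end{equation}
and
\begin{equation}\label{eq:b2}
|\nabla_y\eps_*|\le\frac{3\,nL}{16\,a},\qquad |\nabla_z\eps_*|\le\frac{nL\mu}{3\,a^{3/2}}.
\end{equation}
\end{theorem}

A term depending only on $t$ cancels when $q$ is normalized, so only the gradients of $\eps$ and $\eps_*$ matter. If $L=0$, they vanish, and $q(t,x)$ is exactly proportional to $\int e^{-S(t,y,x)}q_0(dy)$, where $S$ is a quadratic polynomial in $(y,x)$. This determines the distribution, and hence the generating function computed in \cite{RPBM}. If $L>0$, the error does not accumulate with time, does not grow in the tails, and is insensitive to the changes of the environment. For comparison, the gradient of $S$ is of order $1/\mu$ on the natural time scale $t\sim1/\mu$.

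Neither the constants nor the concavity assumption can be dispensed with.

\begin{proposition}\label{prop:sharp}
Let $n=1$.

(i) Fix $a,L>0$. For each $\tau>0$, the right-hand side of \eqref{eq:b1} is the smallest bound valid for all $\mu>0$ and all $W$ satisfying \eqref{H}. The constants $3/16$ and $1/3$ in \eqref{eq:b2} cannot be lowered.

(ii) For the non-convex function $W(x)=(\sqrt{1+x^2}-2)^2$, whose Hessian is Lipschitz, there are $T,c>0$ such that the Lipschitz constant of $\eps(T/\mu,0,\cdot)$ is at least $c/\mu$ for all $\mu>0$.
\end{proposition}

\subsection{General formulas for the mean fitness and the fitness variance}

Let $q_y$ be the solution with $q_0=\delta_y$. We denote its mean phenotype, mean fitness and fitness variance by $\xb_y$, $\mb_y$ and $V_{m,y}$. Let $\xi_y$ be the optimal lineage in case (N) with $z=0$; as a path on $[0,t]$, it depends on $t$. Any population is a mixture of such clones.

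\begin{corollary}\label{cor:mix}
Assume \eqref{H}, and let $\pi_t$ be the probability measure proportional to $e^{-S_*(t,y,0)+\eps_*(t,y,0)}q_0(dy)$. Then
\[
q(t,\cdot)=\int q_y(t,\cdot)\,\pi_t(dy),\qquad \mb(t)=\int\mb_y(t)\,\pi_t(dy).
\]
If $q_0$ is supported in a set of diameter $D$ containing $y$, the mean phenotype $\xb(t)$ satisfies
\[
|\xb(t)-\xi_y(t)|\le\frac{D}{\cosh\tau}+\frac{nL\mu}{3\,a^{3/2}}\qquad\hbox{for all }t>0.
\]
\end{corollary}

Given an optimal lineage $\xi$, put $K(s)=D^2W(s,\xi(s))$. Let $G(s,r)$ be the Green matrix of $-\mu^{-2}\partial_s^2+K(s)$ on $[0,t]$ with the \emph{homogeneous boundary conditions}: $u(0)=0$, and $u(t)=0$ in case (D) or $u'(t)=0$ in case (N). For $\xi=\xi_y$, we define
\[
\Sigma=G(t,t),\qquad \gamma=\nabla W(t,\xi_y(t)),\qquad b=-\frac12\int_0^tG(t,s)\,D^3W(s,\xi_y(s))[G(s,s)]\,ds,
\]
where $(D^3W[A])_i=\sum_{j,k}\partial_{ijk}W\,A_{jk}$. We also set $\Gamma=1+|\gamma|+|K(t)|$.

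\begin{theorem}\label{th:exp}
Assume \eqref{H} and $\mu\le1$. Assume that the $x$-derivatives of $W$ of orders $3$, $4$ and $5$ are continuous and bounded by $M$. There is $C=C(n,a,M)$ such that, for all $t>0$ and $y\in\R^n$,
\begin{align}
\big|\xb_y(t)-\xi_y(t)-b\big|&\le C\mu^2,\label{eq:x}\\
\Big|\mb_y(t)+W(t,\xi_y(t))+\frac12\tr(K(t)\Sigma)+\gamma\cdot b\Big|&\le C\mu^2\,\Gamma,\label{eq:m}\\
\Big|V_{m,y}(t)-\gamma\cdot\Sigma\gamma-\frac12\tr\big((K(t)\Sigma)^2\big)\Big|&\le C\mu^2\,\Gamma\,(|\gamma|+\mu\Gamma).\label{eq:v}
\end{align}
If $L=0$, the three left-hand sides vanish, for every $\mu>0$.

More generally, let $N\ge2$ and make the same assumption on the derivatives of orders $3,\dots,2N+1$. Then the recursion \eqref{eq:SD} below gives $\mb_y(t)$ up to $C\mu^N\Gamma$, each moment of $q_y(t,\cdot)$ about $\xi_y(t)$ up to $C\mu^N$, and the gradients of $\eps$ and $\eps_*$ up to $C\mu^{N-1}$. The approximations are finite sums of integrals built from $G$ and the derivatives of $W$ along the corresponding optimal lineage. The constant depends only on $n,a,M,N$ and the degree of the moment.
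\end{theorem}

The three terms in \eqref{eq:m} are the lag load, the mutation load and a load due to the skewness of the landscape. The last two are of order $\mu$. In \eqref{eq:old} the mutation load does not depend on the motion of the optimum. In general it does, through the curvature $K(s)$ met by the lineage.

\subsection{Explicit expressions: some examples}

\paragraph{Quadratic landscapes.} Let $W=|x-\Oc(t)|^2/2$, with $\Oc$ any continuous curve in $\R^n$. Solving \eqref{eq:EL} gives $\xi_y(t)=H(t)+y/\cosh(\mu t)$ and $\Sigma=\mu\tanh(\mu t)I$, and $\pi_t$ is proportional to
\[
\exp\Big(y\cdot\int_0^t\Oc(s)\frac{\cosh(\mu(t-s))}{\cosh(\mu t)}\,ds-\frac{\tanh(\mu t)}{2\mu}|y|^2\Big)\,q_0(dy).
\]
Therefore
\[
\mb(t)=-\frac{\mu n}2\tanh(\mu t)-\frac12\int\Big|H(t)-\Oc(t)+\frac{y}{\cosh(\mu t)}\Big|^2\pi_t(dy).
\]
When $\Oc$ moves along a line, expanding the square yields corollary~2.7 of \cite{RPBM}.

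\paragraph{Skewed landscape in a fixed environment.} Let $n=1$ and $W=W(x)$, with $W'(0)=0$ and $W''(0)=k$, and take $y=0$. Then $\xi_y\equiv0$, and \eqref{eq:x} becomes
\[
\xb_0(t)=-\frac{\mu\,W'''(0)}{3k^{3/2}}\tanh(\mu\sqrt k\,t)\Big(1-\frac1{\cosh(\mu\sqrt k\,t)}\Big)+O(\mu^2),
\]
uniformly in $t$. The population drifts towards the flatter side of the optimum.

\paragraph{Optimum moving along a smooth curve.} Here the leading term of \eqref{eq:m} can be estimated without solving \eqref{eq:EL}.

\begin{proposition}\label{prop:speed}
Let $W(t,x)=W_0(x-\Oc(t))$ satisfy \eqref{H}, with $W_0(0)=0$ and $\Oc\in C^2(\R_+)$, and let $y=\Oc(0)$. For each $t>0$ there is $\zeta\in\R^n$ such that
\[
\frac{|\Oc'(t)|^2}{2\mu^2}\tanh^2\tau\le W_0(\zeta)\le\frac{|\Oc'(t)|^2}{2\mu^2},\qquad
|\xi_y(t)-\Oc(t)-\zeta|\le\int_0^t\frac{\sinh(\kappa s)}{\kappa\cosh\tau}\,|\Oc''(s)|\,ds.
\]
\end{proposition}

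For a constant velocity $c$, the leading term thus approaches $|c|^2/(2\mu^2)$ at least as fast as in the quadratic landscape of curvature $a$. That the limit does not depend on the landscape is known \cite{Gar}. The proposition adds the transient phase and the effect of acceleration.

\section{Cumulated lag load and the integro-differential model}\label{sec:ide}

In \cite{RPBM}, the diffusive formula is compared numerically with the model in which mutations occur at rate $U$ and have a Gaussian effect with density $J$ and covariance $\lambda I$. We give here a rigorous inequality for that model. To treat both models at once, consider
\begin{equation}\label{eq:ide}
\partial_tq=\frac{\mu^2}2\Delta q+U(J\star q-q)+q\,(m-\mb),\qquad q_0=\delta_0,
\end{equation}
with $\mu\ge0$ and $U\ge0$. Let $m(t,x)=-W_0(x-\Oc(t))$, with $\Oc$ continuous. In this section we drop \eqref{H} and only assume that $W_0:\R^n\to\R_+$ is \emph{convex and even}.

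Let $X$ be the sum of $\mu$ times a standard Brownian motion and an independent compound Poisson process with rate $U$ and jump density $J$. As before, the solution is defined by the Feynman--Kac formula, so that
\[
e^{\int_0^t\mb(s)\,ds}=\rho_\Oc(t):=\E\Big[e^{-\int_0^tW_0(X_s-\Oc(s))\,ds}\Big].
\]
The \emph{cumulated lag load} $\Lambda(t)=\ln\rho_0(t)-\ln\rho_\Oc(t)$ is the loss in logarithmic population size relative to an optimum fixed at $0$. Let $\omega_-(h)$ and $\omega_+(h)$ be the infimum and the supremum over $x$ of
\[
\tfrac12\big(W_0(x+h)+W_0(x-h)\big)-W_0(x),
\]
and set
\[
\omega_-^*(\theta)=\sup_h\big(\theta\cdot h-\omega_-(h)\big),\qquad \psi(z)=\frac{\mu^2}2|z|^2+U\big(e^{\lambda|z|^2/2}-1\big).
\]

\begin{theorem}\label{th:lag}
(i) For every continuous or piecewise continuous $\theta:[0,t]\to\R^n$, with $\Theta(s)=\int_s^t\theta$,
\[
\Lambda(t)\ge\int_0^t\big(\theta\cdot\Oc-\omega_-^*(\theta)-\psi(\Theta)\big)\,ds.
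\]
(ii) If $U=0$ and $\mu>0$, then for every $h\in H^1(0,t;\R^n)$ with $h(0)=0$,
\[
\Lambda(t)\le\int_0^t\Big(\frac{|h'|^2}{2\mu^2}+\omega_+(h-\Oc)\Big)\,ds.
\]
\end{theorem}

\begin{corollary}\label{cor:lag}
Assume that $W_0-a|x|^2/2$ is convex, with $a>0$.

(i) Let $U=0$ and $\mu>0$. For $k>0$, let $H_k$ be the function $H$ of \eqref{eq:old} with $\mu\sqrt k$ in place of $\mu$, and let $\Lambda_k(t)=\frac k2\int_0^t|H_k-\Oc|^2ds$. Then $\Lambda(t)\ge\Lambda_a(t)$ for all $t$. If $\bar a|x|^2/2-W_0$ is convex, then also $\Lambda(t)\le\Lambda_{\bar a}(t)$. Both bounds are attained by quadratic landscapes.

(ii) For all $\mu$, $U$ and $\lambda$, if $\Oc(t)=ct$ then $\displaystyle\liminf_{t\to\infty}\Lambda(t)/t\ge\sup_z\big(c\cdot z-\psi(z)\big)$.
\end{corollary}

By (i), the formula of \cite{RPBM} brackets the cumulated lag load in any symmetric landscape with curvature between $a$ and $\bar a$, at every time and for every trajectory. The Legendre transform in (ii) appears in \cite{Gar} as the leading term of a small-variance expansion. For Gaussian mutations and the landscapes above, it is a lower bound for all values of the parameters.

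\section{Discussion}

The explicit solution of \cite{RPBM} is the case $L=0$ of a formula valid for all landscapes satisfying \eqref{H}. The weighted history $H(t)$ of the optimum is replaced by the end point of the optimal lineage. The price is an error controlled by the third derivatives of fitness, which does not build up over time because concavity makes the lineages forget their past.

Several questions remain. We have proved the optimality of the constants only for $n=1$. Landscapes such as $W_0=|x|^4$ are covered by Theorem~\ref{th:lag} but not by Theorem~\ref{th:main}. For the integro-differential model we only have a lower bound on the cumulated load. Finally, all these models describe infinite populations, and finite ones can fare much worse when the optimum moves fast \cite{Hall}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas}

We fix $t>0$ and treat cases (D) and (N) together. For a continuous symmetric matrix function $K\ge aI$, the operator $\Lc_K=-\mu^{-2}\partial_s^2+K$ with homogeneous boundary conditions is coercive, and thus has a Green matrix $G_K$. We denote by $g$ and $g_0$ the scalar Green functions of $-\mu^{-2}\partial_s^2+a$ and $-\mu^{-2}\partial_s^2$. They are symmetric and, for $s\le r$,
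\[
\begin{array}{lll}
\hbox{(D)}&\displaystyle g(s,r)=\frac{\mu^2\sinh(\kappa s)\sinh(\kappa(t-r))}{\kappa\sinh\tau},\quad&\displaystyle g_0(s,r)=\frac{\mu^2s(t-r)}t,\\[3mm]
\hbox{(N)}&\displaystyle g(s,r)=\frac{\mu^2\sinh(\kappa s)\cosh(\kappa(t-r))}{\kappa\cosh\tau},&g_0(s,r)=\mu^2s.
\end{array}
\]
In both cases,
\begin{equation}\label{eq:g}
0\le g\le\frac{\mu}{\sqrt a},\qquad\int_0^tg(s,r)\,dr\le\frac1a.
\end{equation}

\begin{lemma}\label{lem:max}
Let $u\in C^2([0,t];\R^n)$ satisfy $\Lc_Ku=f$. Let $w\in C^2([0,t])$ be nonnegative, with $-\mu^{-2}w''+aw\ge|f|$ and $w(0)\ge|u(0)|$. Assume that $w(t)\ge|u(t)|$ in case (D), or $w'(t)\ge|u'(t)|$ in case (N). Then $|u|\le w$.
\end{lemma}

\begin{proof}
Suppose that $|u|-w$ has a positive maximum at $s_0$. Then $s_0>0$, and $s_0<t$ in case (D). Near $s_0$ we have $u\ne0$ and
\[
|u|''\ge\frac{u''\cdot u}{|u|}\ge\mu^2(a|u|-|f|).
\]
Hence $(|u|-w)''(s_0)\ge\mu^2a(|u|-w)(s_0)>0$. Moreover, $(|u|-w)'(s_0)=0$. This is clear if $s_0<t$. If $s_0=t$, this derivative is nonnegative by maximality and is at most $|u'(t)|-w'(t)\le0$. So $s_0$ is a strict local minimum, a contradiction.
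\end{proof}

Under homogeneous boundary conditions we may take $w(s)=\int_0^tg(s,r)|f(r)|\,dr$. Letting $f$ concentrate at a point, and then using a constant bound for $|f|$, we obtain
\begin{equation}\label{eq:G}
|G_K(s,r)|\le g(s,r),\qquad |u|\le\frac{\|f\|_\infty}a,\qquad|u'(0)|,\ |u'(t)|\le\frac{\mu\,\|f\|_\infty}{\sqrt a}.
\end{equation}

Next, let $B$ be the centered Gaussian process with covariance $g_0(s,r)I$. It is $\mu$ times a Brownian bridge in case (D), and $\mu$ times a Brownian motion in case (N). Let $\ell$ be the affine path with the boundary conditions in \eqref{eq:EL}, that is, $\ell(s)=y+(x-y)s/t$ or $\ell(s)=y+\mu^2zs$. We set
\[
X=\ell+B,\qquad\Phi=\int_0^tW(s,X_s)\,ds,\qquad\av F=\frac{\E[Fe^{-\Phi}]}{\E[e^{-\Phi}]},\qquad\Xb(s)=\av{X_s}.
\]
In case (D), the expectation in \eqref{eq:FK} is $\E[e^{-\Phi}]$. In case (N), the Cameron--Martin formula gives
\begin{equation}\label{eq:Z}
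Z(t,y,z)=e^{z\cdot y+\mu^2t|z|^2/2}\,\E[e^{-\Phi}],
\end{equation}
and for $z=0$ the law of $X_t$ under $\av\cdot$ is $q_y(t,\cdot)$.

We have $e^{-\Phi}\le1$, the gradient $\nabla W$ grows at most quadratically on $[0,t]\times\R^n$, and $\sup|B|$ has moments of all orders. By dominated convergence, we may therefore differentiate under the expectation, and approximate $\Phi$ by Riemann sums. In particular, finite-dimensional Gaussian integration by parts yields, for any polynomial $F$ in $X_{s_1},\dots,X_{s_p}$,
\begin{equation}\label{eq:ibp}
\av{B_sF}=\sum_{j=1}^pg_0(s,s_j)\av{\nabla_jF}-\int_0^tg_0(s,r)\av{F\,\nabla W(r,X_r)}\,dr,
\end{equation}
where $\nabla_j$ is the gradient with respect to $X_{s_j}$.

\begin{lemma}\label{lem:BL}
For $\alpha\ge1$ and any unit vector $e$, we have
$\av{|e\cdot(X_s-\Xb(s))|^\alpha}\le c_\alpha\,g(s,s)^{\alpha/2}$, where $c_\alpha$ is the absolute moment of order $\alpha$ of a standard normal variable. In particular, $\av{|X_s-\Xb(s)|^2}\le n\,g(s,s)$.
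\end{lemma}

\begin{proof}
We use theorem~5.1 of \cite{BL}: if a probability measure on $\R^d$ has a log-concave density with respect to a centered Gaussian measure, then for $\alpha\ge1$ the centered absolute moment of order $\alpha$ of any linear form is at most the corresponding Gaussian moment.

Replace $\Phi$ by a Riemann sum on a partition containing $s$. The function $v\mapsto W(r,\ell(r)+v)-a|v|^2/2$ is convex. Hence the weighted law of $B$ at the points of the partition has a log-concave density with respect to the centered Gaussian law obtained for $\ell=0$ and $W=a|x|^2/2$. We apply the theorem and let the mesh tend to $0$. It remains to find the limiting variance in this quadratic case. There, \eqref{eq:ibp} shows that $u(r)=\av{(e\cdot B_r)(e\cdot B_s)}$ satisfies $u=g_0(\cdot,s)-a\int_0^tg_0(\cdot,r)u(r)\,dr$. Thus $u=g(\cdot,s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:mix}}

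We show that the gradients of $\eps$ and $\eps_*$ are boundary values of
\[
\beta:=\Xb-\xi,
\]
the difference between the mean lineage and the optimal one, and then we estimate $\beta$.

\medskip\noindent\emph{Step 1: the gradients.} Formula \eqref{eq:ibp} with $F=1$ reads $\Xb=\ell-\int_0^tg_0(\cdot,r)\av{\nabla W(r,X_r)}\,dr$. So $\Xb$ is of class $C^2$, satisfies the same boundary conditions as $\xi$, and solves
\begin{equation}\label{eq:mean}
\Xb''(s)=\mu^2\av{\nabla W(s,X_s)}.
\end{equation}
In case (D), we differentiate \eqref{eq:FK}, use \eqref{eq:mean} and integrate by parts:
\begin{align*}
\mu^2\,\nabla_x\ln P&=-\frac{x-y}t-\int_0^t\frac st\,\Xb''(s)\,ds=-\Xb'(t),\\
\mu^2\,\nabla_y\ln P&=\frac{x-y}t-\int_0^t\Big(1-\frac st\Big)\Xb''(s)\,ds=\Xb'(0).
\end{align*}
In case (N), \eqref{eq:Z} gives in the same way
\[
\mu^2\,\nabla_y\ln Z=\mu^2z-\int_0^t\Xb''=\Xb'(0),\qquad\nabla_z\ln Z=y+\mu^2tz-\int_0^ts\,\Xb''(s)\,ds=\Xb(t).
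\]

The function $S$ is convex in $(y,x)$. Adding affine paths to $\xi$ provides a differentiable upper bound that touches $S$ at $(y,x)$. Hence $S$ is differentiable, and the first variation gives $\mu^2\nabla_xS=\xi'(t)$ and $\mu^2\nabla_yS=-\xi'(0)$. Likewise $\mu^2\nabla_yS_*=-\xi'(0)$. Finally, $-S_*(t,y,\cdot)$ is the Legendre transform of the strictly convex and superlinear function $S(t,y,\cdot)$, so $\nabla_zS_*=-\xi(t)$. Altogether,
\begin{equation}\label{eq:grad}
\nabla_x\eps=-\frac{\beta'(t)}{\mu^2},\quad\nabla_y\eps=\frac{\beta'(0)}{\mu^2}\ \ \hbox{in (D)};\qquad
\nabla_y\eps_*=\frac{\beta'(0)}{\mu^2},\quad\nabla_z\eps_*=\beta(t)\ \ \hbox{in (N)}.
\end{equation}

\noindent\emph{Step 2: the equation for $\beta$.} Define
\[
\widetilde K(s)=\int_0^1D^2W\big(s,\xi(s)+v\beta(s)\big)\,dv\ge aI,\qquad f(s)=\nabla W(s,\Xb(s))-\av{\nabla W(s,X_s)}.
\]
Subtracting \eqref{eq:EL} from \eqref{eq:mean} gives $\Lc_{\widetilde K}\beta=f$, with homogeneous boundary conditions. When $\nabla W(s,X_s)$ is expanded about $\Xb(s)$, the linear term has mean zero. By \eqref{H} and Lemma~\ref{lem:BL},
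\[
|f(s)|\le\frac L2\av{|X_s-\Xb(s)|^2}\le\frac{nL}2\,g(s,s).
\]
Lemma~\ref{lem:max} then implies
\begin{equation}\label{eq:w}
|\beta(s)|\le w(s):=\frac{nL}2\int_0^tg(s,r)\,g(r,r)\,dr.
\end{equation}
Both sides vanish at $s=0$, so $|\beta'(0)|\le w'(0)$. In case (D), we also get $|\beta'(t)|\le-w'(t)$.

\medskip\noindent\emph{Step 3: the constants.} We use the identities
\begin{gather*}
A(\tau):=\int_0^\tau\sinh^2(v)\sinh(\tau-v)\,dv=\frac{(\cosh\tau-1)^2}3,\\
\int_0^\tau\cosh^2(v)\sinh(\tau-v)\,dv=\frac{\cosh^2\tau+\cosh\tau-2}3.
\end{gather*}
They hold because both sides solve $u''-u=\sinh^2\tau$, respectively $u''-u=\cosh^2\tau$, with $u(0)=u'(0)=0$. In case (D), $w$ is symmetric about $t/2$ and
\begin{equation}\label{eq:wD}
\frac{w'(0)}{\mu^2}=-\frac{w'(t)}{\mu^2}=\frac{nL}{2a}\,\frac{A(\tau)}{\sinh^2\tau}=\frac{nL}{6a}\tanh^2\frac\tau2.
\end{equation}
In case (N), with $\chi=1/\cosh\tau$,
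\begin{equation}\label{eq:wN}
\frac{w'(0)}{\mu^2}=\frac{nL}{6a}(1+\chi-2\chi^2),\qquad
w(t)=\frac{nL\mu}{2a^{3/2}}\,\frac{A'(\tau)}{\cosh^2\tau}=\frac{nL\mu}{3a^{3/2}}(1-\chi)\tanh\tau.
\end{equation}
As $1+\chi-2\chi^2\le9/8$, the estimates \eqref{eq:b1} and \eqref{eq:b2} follow from \eqref{eq:grad}. This proves Theorem~\ref{th:main}.

\medskip
The mixture formulas of Corollary~\ref{cor:mix} follow from $q_y(t,\cdot)=P(t,y,\cdot)/Z(t,y,0)$. By \eqref{eq:w} and \eqref{eq:wN}, $|\xb_y(t)-\xi_y(t)|\le nL\mu/(3a^{3/2})$ for each $y$. Moreover, $u=\xi_y-\xi_{y'}$ solves an equation $\Lc_Ku=0$ with $K\ge aI$ and $u'(t)=0$. Lemma~\ref{lem:max}, applied with the function $|y-y'|\cosh(\kappa(t-s))/\cosh\tau$, gives $|u(t)|\le|y-y'|/\cosh\tau$. Averaging over $y'$ with respect to $\pi_t$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:exp}}

We work in either case (D) or (N). The constants depend only on the quantities listed in the theorem; note that we may take $L\le C(n)M$. Set
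\[
Y=X-\xi,\qquad R_s=\nabla W(s,X_s)-\nabla W(s,\xi(s))-K(s)Y_s.
\]
By \eqref{eq:g} and \eqref{eq:w}, $|\beta|\le C\mu$. Lemma~\ref{lem:BL} and $\mu\le1$ then give
\begin{equation}\label{eq:mom}
\av{|Y_s|^\alpha}\le C_\alpha\,\mu^{\alpha/2}\qquad(\alpha\ge1,\ 0\le s\le t).
\end{equation}
Equation \eqref{eq:EL} means that $Y_s=B_s+\int_0^tg_0(s,r)\nabla W(r,\xi(r))\,dr$. By \eqref{eq:ibp}, the function $u(s)=\av{Y_sF}$ therefore satisfies
\[
u(s)=\sum_jg_0(s,s_j)\av{\nabla_jF}-\int_0^tg_0(s,r)\big(K(r)u(r)+\av{R_rF}\big)\,dr.
\]
Solving this linear equation, we obtain the recursion
\begin{equation}\label{eq:SD}
\av{Y_sF}=\sum_jG(s,s_j)\av{\nabla_jF}-\int_0^tG(s,r)\av{R_rF}\,dr.
\end{equation}
If $L=0$, then $R=0$. In that case \eqref{eq:SD} says that $Y$ has the moments of the centered Gaussian process with covariance $G$, and the left-hand sides of \eqref{eq:x}--\eqref{eq:v} vanish.

\medskip\noindent\emph{Expansion to order $N$.} Taylor's formula gives
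\begin{equation}\label{eq:R}
R_r=\sum_{d=2}^{2N-1}\frac1{d!}D^{d+1}W(r,\xi(r))[Y_r^{\otimes d}]+O(|Y_r|^{2N}).
\end{equation}
By a moment of degree $p$ we mean the average of a product of $p$ coordinates of $Y$, at arbitrary times. By \eqref{eq:mom} and H\"older's inequality, it is $O(\mu^{p/2})$. Formulas \eqref{eq:SD} and \eqref{eq:R} write such a moment as the sum of:
\begin{itemize}
\item[(a)] moments of degree $p-2$, each multiplied by an entry of $G$;
\item[(b)] moments of degree at least $p+1$, multiplied by bounded derivatives of $W$ and integrated against $G(s,r)\,dr$;
\item[(c)] a remainder $O(\mu^N)$.
\end{itemize}
We iterate this substitution. To a term containing $j$ factors of type (a) and a moment of degree $p$, we assign the weight $j+p/2$. Such a term is $O(\mu^{j+p/2})$. Indeed, by \eqref{eq:g} and \eqref{eq:G}, each factor of type (a) is at most $\mu/\sqrt a$, and the integrals of type (b), performed in the reverse order of their creation, each contribute a factor at most $1/a$. For the same reason, all remainders stay $O(\mu^N)$.

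Step (a) preserves the weight and lowers the degree, while step (b) raises the weight by at least $1/2$. If we discard the terms of weight at least $N$, the procedure thus stops after finitely many steps, and the remaining terms contain no moment. This gives every moment up to $C\mu^N$.

Expanding $W(t,\xi(t)+Y_t)$ to degree $2N-1$ then gives $\mb_y(t)$ up to $C\mu^N\Gamma$. By \eqref{eq:R}, we also know $\av{R_r}$ up to $C\mu^N$. Since $\Lc_K\beta=-\av R$ with homogeneous boundary conditions, \eqref{eq:G} and \eqref{eq:grad} give the gradients of $\eps$ and $\eps_*$ up to $C\mu^{N-1}$.

\medskip\noindent\emph{The first terms.} Since $R_r=O(|Y_r|^2)$, induction on $p$ in \eqref{eq:SD} shows that moments of odd degree $p$ are $O(\mu^{(p+1)/2})$. Next we use $R_r=\frac12D^3W[Y_r\otimes Y_r]+O(|Y_r|^3)$. A second induction shows that moments of even degree $p$ differ by $O(\mu^{p/2+1})$ from those of the centered Gaussian process with covariance $G$. Hence, by \eqref{eq:R} with $N=2$,
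\begin{equation}\label{eq:R2}
\av{R_r}=\tfrac12D^3W(r,\xi(r))[G(r,r)]+O(\mu^2).
\end{equation}
Take now $\xi=\xi_y$. Formula \eqref{eq:SD} with $F=1$ gives $\av{Y_t}=b+O(\mu^2)$, which is \eqref{eq:x}. Write
\[
W(t,X_t)=W(t,\xi(t))+\gamma\cdot Y_t+Q+Q',
\]
where $Q=\frac12K(t)Y_t\cdot Y_t$ and $Q'=\frac16D^3W[Y_t^{\otimes3}]+O(|Y_t|^4)$. We have $\av Q=\frac12\tr(K(t)\Sigma)+O(\mu^2\Gamma)$ and $\av{Q'}=O(\mu^2)$, and \eqref{eq:m} follows. The same moment estimates give
\[
\begin{array}{ll}
\mathrm{Var}(\gamma\cdot Y_t)=\gamma\cdot\Sigma\gamma+O(\mu^2|\gamma|^2),&\mathrm{Cov}(\gamma\cdot Y_t,Q+Q')=O(\mu^2|\gamma|\Gamma),\\[1mm]
\mathrm{Var}(Q)=\frac12\tr\big((K(t)\Sigma)^2\big)+O(\mu^3\Gamma^2),\qquad&2\,\mathrm{Cov}(Q,Q')+\mathrm{Var}(Q')=O(\mu^3\Gamma).
\end{array}
\]
Summing these contributions proves \eqref{eq:v}. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

(i) For $\eta>0$, define $W$ by $W(0)=W'(0)=0$ and $W''(x)=a+\eta+\eta\tanh(Lx/\eta)$. Then \eqref{H} holds, $W'''(0)=L$, and each derivative of order at least $3$ is bounded. Take $x=y=z=0$, so that $\xi\equiv0$ and $K\equiv a+\eta$. Let $w_\eta$ be the function $w$ of \eqref{eq:w}, with $a+\eta$ in place of $a$. By \eqref{eq:R2}, $\Lc_K(\beta+w_\eta)=O(\mu^2)$. Thus \eqref{eq:G} shows that $\beta+w_\eta=O(\mu^2)$ and that its derivative at $0$ and at $t$ is $O(\mu^3)$.

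We fix $\tau$, and let $\mu\to0$ and then $\eta\to0$. By \eqref{eq:grad}, the quantities $|\partial_x\eps|$, $|\partial_y\eps|$, $|\partial_y\eps_*|$ and $|\partial_z\eps_*|/\mu$ converge to the values given by \eqref{eq:wD} and \eqref{eq:wN}. The constants in \eqref{eq:b2} correspond to $\cosh\tau=4$ and to $\tau\to\infty$.

(ii) With $t=T/\mu$, a change of time turns $I_t$ into $\mu^{-1}\int_0^T(|\xi'|^2/2+W(\xi))$. Consider the paths from $0$ to $0$. The null path costs $T/\mu$, while a path that travels to $\sqrt3$, waits there and returns costs at most $C/\mu$. For $T$ large, a minimizer $\xi$ is therefore nonzero. Since $W'(0)=0$, uniqueness for the Euler--Lagrange equation implies $c:=|\xi'(T)|>0$. The path $-\xi$ is also a minimizer. Adding affine paths to $\pm\xi$, we get
\[
S(t,0,x)\le S(t,0,0)-c|x|/\mu+o(|x|)\qquad\hbox{as }x\to0.
\]
The function $\ln P(t,0,\cdot)$ is even and differentiable, so $\eps=\ln P+S$ satisfies the same inequality. \qed

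\subsection{Proof of Proposition~\ref{prop:speed}}

Let $c=\Oc'(t)$ and let $v$ solve $v''=\mu^2\nabla W_0(v)$, $v(0)=0$, $v'(t)=-c$. We set $\zeta=v(t)$. The quantity $|v'|^2/(2\mu^2)-W_0(v)$ is constant, so
\[
W_0(\zeta)=\frac{|c|^2-|v'(0)|^2}{2\mu^2}.
\]
As $\nabla W_0(0)=0$, the function $v$ solves an equation $\Lc_Kv=0$ with $K\ge aI$. Lemma~\ref{lem:max} gives $|v(s)|\le|c|\sinh(\kappa s)/(\kappa\cosh\tau)$, whence $|v'(0)|\le|c|/\cosh\tau$. This proves the first claim. Next, $u=\xi_y-\Oc-v$ satisfies the homogeneous conditions (N) and an equation $\Lc_Ku=\mu^{-2}\Oc''$, with another $K\ge aI$. Hence $|u(t)|\le\mu^{-2}\int_0^tg(t,s)|\Oc''(s)|\,ds$, which is the second claim. \qed

\subsection{Proof of Theorem~\ref{th:lag} and Corollary~\ref{cor:lag}}

We use two classical inequalities. The first is the Pr\'ekopa--Leindler inequality \cite{BL}: if nonnegative measurable functions on $\R^d$ satisfy $f(v)^2\ge f_1(v+\eta)f_2(v-\eta)$ for all $v,\eta$, then $(\int f)^2\ge\int f_1\int f_2$. The second is the Harris inequality \cite[theorem~20.4]{LP}: two square integrable functionals of a Poisson process, one nonincreasing and the other nondecreasing under the addition of points, have a nonpositive covariance.

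\medskip\noindent\emph{Lower bound.} Let $\Pi$ be the set of jump times in $[0,t]$, and let $\rho_\Oc(\Pi)$ be the conditional expectation of $e^{-\int_0^tW_0(X-\Oc)}$ given $\Pi$. Given $\Pi$, the process $X$ is centered and Gaussian, and $\int_0^t\theta\cdot X$ has variance
\[
\sigma^2(\Pi)=\mu^2\int_0^t|\Theta|^2+\lambda\sum_{T\in\Pi}|\Theta(T)|^2.
\]
Put $\Xi=\int_0^t(\theta\cdot\Oc-\omega_-^*(\theta))$, which we may assume finite. We claim that, for any piecewise continuous $\Oc$,
\begin{equation}\label{eq:cond}
\rho_\Oc(\Pi)\le\rho_0(\Pi)\,e^{-\Xi+\sigma^2(\Pi)/2}.
\end{equation}
Truncating the L\'evy--Ciesielski series of the Brownian motion, we obtain $X$ as an almost sure uniform limit of paths $\mathcal Av$, where $v$ is a standard Gaussian vector in $\R^d$ and $\mathcal A$ is a linear map. The variance of $\int\theta\cdot\mathcal Av$ is at most $\sigma^2(\Pi)$, so $|\int\theta\cdot\mathcal A\eta|\le\sigma(\Pi)|\eta|$ for all $\eta\in\R^d$. Let $F_\Oc(v)=|v|^2/2+\int_0^tW_0(\mathcal Av-\Oc)$. Since $\omega_-$ is even,
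\begin{align*}
\tfrac12\big(F_\Oc(v+\eta)+F_{-\Oc}(v-\eta)\big)&\ge F_0(v)+\frac{|\eta|^2}2+\int_0^t\omega_-(\Oc-\mathcal A\eta)\\
&\ge F_0(v)+\frac{|\eta|^2}2+\Xi-\int_0^t\theta\cdot\mathcal A\eta\ \ge\ F_0(v)+\Xi-\frac{\sigma^2(\Pi)}2.
\end{align*}
As $W_0$ is even, $\int e^{-F_\Oc}=\int e^{-F_{-\Oc}}$. The Pr\'ekopa--Leindler inequality gives \eqref{eq:cond} for the truncated process, and dominated convergence gives it for $X$.

By convexity, $\omega_-\ge0$, so $\omega_-^*(0)=0$. With $\theta=0$, \eqref{eq:cond} reduces to Anderson's inequality $\rho_\Oc(\Pi)\le\rho_0(\Pi)$. Adding a point to $\Pi$ adds to $X$ an independent step function. Conditioning on this function, we see that $\rho_0(\Pi)$ is nonincreasing in $\Pi$. On the other hand, $e^{\sigma^2(\Pi)/2}$ is nondecreasing and square integrable, and the exponential formula for Poisson processes shows that its mean is $e^{\int_0^t\psi(\Theta)}$. Averaging \eqref{eq:cond} and applying the Harris inequality, we get $\rho_\Oc(t)\le\rho_0(t)\,e^{-\Xi+\int_0^t\psi(\Theta)}$. This is (i).

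\medskip\noindent\emph{Upper bound.} When $U=0$, the Cameron--Martin formula gives
\[
\rho_{\pm\Oc}(t)=\E\exp\Big(\mp\frac1{\mu^2}\int_0^th'\cdot dX-\int_0^t\frac{|h'|^2}{2\mu^2}-\int_0^tW_0\big(X\pm(h-\Oc)\big)\Big).
\]
By the Cauchy--Schwarz inequality, $(\rho_\Oc\rho_{-\Oc})^{1/2}$ is at least the expectation of the geometric mean of the two exponentials. The stochastic integrals cancel in this mean, and therefore
\[
\rho_\Oc(t)=\big(\rho_\Oc(t)\rho_{-\Oc}(t)\big)^{1/2}\ge\rho_0(t)\exp\Big(-\int_0^t\Big(\frac{|h'|^2}{2\mu^2}+\omega_+(h-\Oc)\Big)\Big).
\]
This proves (ii).

\medskip\noindent\emph{Proof of the corollary.} The convexity assumptions give $\omega_-^*(\theta)\le|\theta|^2/(2a)$ and, when $\bar a$ is given, $\omega_+(h)\le\bar a|h|^2/2$.

Let $U=0$. For $k>0$, let $h$ solve $h''=\mu^2k(h-\Oc)$, $h(0)=0$, $h'(t)=0$, and put $\theta=k(\Oc-h)$. Then $\Theta=h'/\mu^2$ and $\int\theta\cdot h=\int\Theta\cdot h'$, so that
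\[
\int_0^t\Big(\theta\cdot\Oc-\frac{|\theta|^2}{2k}-\psi(\Theta)\Big)=\int_0^t\Big(\frac{|h'|^2}{2\mu^2}+\frac k2|h-\Oc|^2\Big).
\]
By Theorem~\ref{th:lag}, this common value is the cumulated lag load for $W_0=k|x|^2/2$. By the exact form of \eqref{eq:m} for $L=0$, it equals $\Lambda_k(t)$. Using these test functions for a general $W_0$, with $k=a$ and with $k=\bar a$, proves (i).

For (ii), fix $z\in\R^n$ and $t\ge1$. Take $\theta=z$ on $[t-1,t]$ and $\theta=0$ elsewhere. Then $\psi(\Theta)\le\psi(z)$, and
\[
\Lambda(t)\ge t\,\big(c\cdot z-\psi(z)\big)-\frac{c\cdot z}2-\frac{|z|^2}{2a}.
\]
We divide by $t$, let $t\to\infty$ and optimize over $z$. \qed

\end{document}
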